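\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\id{\mathrm{id}}
\def\sk{\mathrm{sk}}
\def\RP{\mathbb{R}\mathrm{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}

\numberwithin{equation}{section}

\title[The metastable exponent of mod $2$ Moore spaces]{A short proof of the metastable exponent theorem for mod $2$ Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikhailov and Wu proved that, for $n>4$ divisible by $4$, the $4$-th power map of $\Omega^2P^n(2)$ is null homotopic on the $(4n-9)$-skeleton. We give a short proof from the Hilton--Milnor theorem, the commutator of quaternions and a relation satisfied by the Whitehead square of $S^{n-1}$. The proof has no division into cases, and it also covers $n=4$.
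\end{abstract}

\maketitle

\section{Introduction}

Barratt~\cite{Barratt} showed that when the identity map of a suspension has finite order, its homotopy groups have exponents that can be bounded in terms of the dimension. For the mod $2$ Moore space $P^n(2)=\Sigma^{n-2}\RP^2$ the identity has order $4$, and his bound in the metastable range is $8$. This bound is attained when $n\equiv 2,3 \pmod 4$; see~\cite{Cohen-Wu} and the introduction of~\cite{MW}. Mikhailov and Wu~\cite{MW} lowered it to $4$ for $n\equiv 0\pmod 4$, $n>4$, in a range of about four times the connectivity. In this article we give a simpler proof of their theorem, with the case $n=4$ included.

\begin{thm}\label{main}
Let $n\geq4$ be divisible by $4$. Then the restriction of the power map $4\colon\Omega^2P^n(2)\to\Omega^2P^n(2)$ to $\sk_{4n-9}(\Omega^2P^n(2))$ is null homotopic.
\end{thm}

\begin{cor}
If $n\geq 4$ is divisible by $4$ and $k\leq 4n-7$, then $\pi_k(P^n(2))$ is annihilated by $4$.\hfill$\Box$
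\end{cor}

Exponent questions of this kind have received new attention. Huang, Wu and Yang~\cite{HWY} have disproved Barratt's conjectured uniform bound for general double suspensions at the prime $2$. Nervo~\cite{Nervo} has proved a metastable exponent theorem for objects on whose smash square the switching map is $-1$, a condition that fails for $P^n(2)$. The only earlier proof of Theorem~\ref{main} that we know is the one in~\cite{MW}. It uses Cohen groups, shuffle relations and configuration space models to isolate a quadratic obstruction. It then removes the obstruction by a cellular analysis of a six-cell complex, a loop space decomposition and a computation from~\cite{Cohen-Wu}, in two cases according to whether the Whitehead square $\omega_{n-1}$ of $S^{n-1}$ is divisible by $2$.

Our method is to push the obstruction into the bottom sphere $S^{n-1}$, where none of these tools is needed. Let $f\colon B\to P^n(2)$ be a map from a double suspension of dimension at most $4n-7$, let $h$ be its Hilton--Hopf invariant, and let $W$ be the Whitehead square of the identity of $P^n(2)$. There are three steps.
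\begin{enumerate}
\item We have $4f=W\circ(2h)$, and $h$ is stably symmetric. Both facts come from comparing Hilton--Milnor expansions.
\item Twice a symmetric stable map to $\RP^2\wedge\RP^2$ factors through the bottom cell, and further through an extension $\bar\eta$ of the Hopf map $\eta$ over a Moore space.
\item We have $\omega_{n-1}\circ\bar\eta=0$ when $n$ is divisible by $4$.
\end{enumerate}
Step (2) is the main new point. The reduction to a quadratic term is the idea of~\cite[Theorem 2.3]{MW}, and step (1) is a shorter route to it. The use of the Hilton--Milnor expansion for exponents goes back to~\cite{Barratt}, and the symmetry of Hopf invariants is classical; see~\cite{BS}. Step (3) refines the relation $\omega_{n-1}\circ\eta=0$ of~\cite{Mahowald}, and we claim no novelty for it. A Toda bracket version for the rotation groups appears in~\cite[Section 3]{GM}, and stunted projective spaces are used in a similar way in~\cite[Lemma 4.3]{MW}. All three steps are proved below, and no result of~\cite{MW} is used.

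Steps (1), (2) and (3) occupy sections~\ref{section2}, \ref{section3} and~\ref{section4}, respectively. They are combined in section~\ref{section5}.

\section{The $4$-th power map and the Hilton--Hopf invariant}\label{section2}

In this section, we fix notation and express multiplication by $4$ through a single Whitehead product.

\subsection{Notation and the stable range}
Spaces are pointed $CW$-complexes, and maps are identified with their homotopy classes. We write $\{A,T\}$ for the group of stable classes. By Freudenthal's theorem, $[A,T]\to\{A,T\}$ is bijective if $T$ is $r$-connected and $\dim A\leq 2r$.

For every mod $2$ Moore space, $i$ denotes the inclusion of the bottom cell and $q$ the pinch map to the top cell. Recall the stable relation
\begin{equation}\label{two}
2\cdot\id=i\circ\eta\circ q .
\end{equation}
(The map $2\cdot\id$ of $\RP^2$ is null on the bottom cell, so it is $q$ followed by an element of $\pi_2^s(\RP^2)=\{0,i\eta\}$. It is nonzero because $Sq^2\neq0$ on its cofibre, a shift of $\RP^2\wedge\RP^2$.) Hence $4\cdot\id=0$ stably. By Freudenthal's theorem, the degree map $[4]$ of $P^n(2)$ is null for $n\geq4$.

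Let $n\geq4$ be even, and put
$$
m=n-1,\qquad Y=P^m(2),\qquad P=\Sigma Y=P^n(2),\qquad Z=\Sigma Y\wedge Y .
$$
Thus $m$ is odd and $Y$ is a suspension. Let $W=[\id,\id]\colon Z\to P$ be the Whitehead product and $j\colon S^{2m-1}\to Z$ the bottom cell. Let $\iota$ be the identity of $S^m$ and $\omega_m=[\iota,\iota]$. Then $2\omega_m=0$ and $W\circ j=i\circ\omega_m$. The Jacobi identity gives $3[\omega_m,\iota]=0$, and so, with a second application of it,
\begin{equation}\label{jacobi}
[\omega_m,\iota]=0\quad\text{and}\quad[\omega_m,\omega_m]=0 .
\end{equation}
Throughout this section, $B$ is a double suspension with
$$
\dim B\leq 4m-3=4n-7 .
$$
The groups $[B,-]$ are abelian, and composition on the left is additive. The group $[B,Z]$ misses the stable range by one dimension, but $W$ does not detect the difference.

\begin{lem}\label{stable}
If $g,g'\colon B\to Z$ are stably homotopic, then $W\circ g=W\circ g'$.
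\end{lem}
\begin{proof}
Let $d=g-g'$. Since $\Sigma Z$ is $(2m-1)$-connected and $\dim\Sigma B\leq 4m-2$, we have $\Sigma d=0$. So $d$ lifts to the homotopy fibre $\Phi$ of the inclusion of $Z$ in the James construction $J(Z)\simeq\Omega\Sigma Z$. Now $J(Z)$ is obtained from $Z$ by attaching one $(4m-2)$-cell along $[j,j]$, and then cells of higher dimension. Thus $[j,j]$ lifts to a $(4m-3)$-connected map $S^{4m-3}\to\Phi$, and $d$ factors through $[j,j]$. Finally, $W\circ[j,j]=i\circ[\omega_m,\omega_m]=0$ by~(\ref{jacobi}).
\end{proof}

\subsection{The symmetry of the Hilton--Hopf invariant}
Let $e_1,e_2\colon P\to P\vee P$ be the inclusions. For $k,l\in\{1,2\}$, consider the Whitehead products
$$
u=[e_1,e_2],\qquad u_k=[u,e_k],\qquad u_{kl}=[u_k,e_l],
$$
defined on $Z$, $\Sigma Y^{\wedge3}$ and $\Sigma Y^{\wedge4}$, respectively. The Hilton--Milnor theorem~\cite[Chapter XI, \S6]{Whitehead} says that composition with the basic products gives an isomorphism $\bigoplus_w[B,\Sigma Y^{\wedge |w|}]\cong[B,P\vee P]$, where $|w|$ is the length of the basic product $w$. The summands with $|w|\geq5$ vanish by connectivity. The basic products of length at most $4$ can be taken to be $e_1$, $e_2$, $u$, $u_1$, $u_2$, $u_{11}$, $u_{12}$ and $u_{22}$. So each $f\colon B\to P$ has a unique expansion
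\begin{equation}\label{HM}
\begin{split}
(e_1+e_2)\circ f={}&e_1f+e_2f+uh+u_1h_1+u_2h_2\\
&+u_{11}h_{11}+u_{12}h_{12}+u_{22}h_{22},
\end{split}
\end{equation}
where the first two terms are found by projecting to the two copies of $P$. The map $h\colon B\to Z$ is the \emph{Hilton--Hopf invariant} of $f$. By cellular approximation, each $h_{kl}$ factors through the bottom cell $S^{4m-3}$ of $\Sigma Y^{\wedge4}$.

\begin{lem}\label{symmetry}
Let $\tau_Y$ be the switching map of $Y\wedge Y$. Then $h=-\Sigma\tau_Y\circ h$ in $\{B,Z\}$.
\end{lem}
\begin{proof}
Let $s$ be the switching map of $P\vee P$. Since $P$ is a double suspension, $e_1+e_2=e_2+e_1$, and so composition with $s$ fixes the left side of~(\ref{HM}). We compose the right side with $s$ and read off the coefficient of $u$.

By anticommutativity~\cite{Arkowitz}, $s\circ u=[e_2,e_1]=u\circ\Sigma\theta$, where $\theta=-\tau_Y$. By naturality, $s\circ u_I=u_{I'}\circ\Sigma(\theta\wedge\id)$, where the index $I'$ is obtained from $I$ by exchanging $1$ and $2$. For $I=1,2,11,22$ the product $u_{I'}$ is again basic, so these terms contribute nothing to the coefficient of $u$.

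For the remaining term, put $i_k=e_k\circ i$ and $v=[i_1,i_2]=\pm u\circ j$. Then $u_{12}h_{12}=[[v,i_1],i_2]\circ\kappa$ for some $\kappa\colon B\to S^{4m-3}$, which is a suspension by Freudenthal's theorem. The Jacobi identity gives
\begin{align*}
s\circ u_{12}h_{12}=\pm[[v,i_2],i_1]\circ\kappa
&=\pm u_{12}h_{12}\pm[v,v]\circ\kappa\\
&=\pm u_{12}h_{12}\pm u\circ[j,j]\circ\kappa .
\end{align*}
Hence $h=\Sigma\theta\circ h\pm[j,j]\circ\kappa$, and the last term is stably null.
\end{proof}

\subsection{The cancellation of the cubic terms}
The higher invariants in~(\ref{HM}) need not be computed. It is enough to expand the degree maps $[1+2]$ and $[2+1]$ and compare.

\begin{prop}\label{reduction}
For every $f\colon B\to P$, we have $4f=W\circ(2h)$.
\end{prop}
\begin{proof}
Put $\phi(a)=[a]\circ f$, $x=W\circ h$ and $x_k=[W,\id]\circ h_k$. The class $x$ depends only on the stable class of $h$, by Lemma~\ref{stable}. The $h_k$ lie in the stable range, because $\Sigma Y^{\wedge3}$ is $(3m-3)$-connected. Since $4\cdot\id_Y$ is stably null, it follows that
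$$
4x=4x_1=4x_2=0 .
$$
For $a,b\geq1$, compose~(\ref{HM}) with $([a],[b])\colon P\vee P\to P$. This takes $u$ to $W\circ\Sigma([a]\wedge[b])$, and $[a]\wedge[b]$ is stably multiplication by $ab$. So $uh$ goes to $ab\,x$. Likewise $u_1h_1$ goes to $a^2b\,x_1$ and $u_2h_2$ goes to $ab^2x_2$. The image of each $u_{kl}h_{kl}$ factors through a multiple of $i\circ[[\omega_m,\iota],\iota]$, which is zero by~(\ref{jacobi}). Therefore
$$
\phi(a+b)=\phi(a)+\phi(b)+ab\,x+a^2b\,x_1+ab^2x_2 .
$$
Comparing $(a,b)=(1,2)$ with $(a,b)=(2,1)$ gives $2x_1=2x_2$. Taking $(a,b)=(2,2)$ and then $(1,1)$, we get
$$
0=\phi(4)=2\phi(2)=4f+2x+2x_1+2x_2=4f+2x .
$$
Thus $4f=-2x=2x=W\circ(2h)$.
\end{proof}

\section{Symmetric maps to $\RP^2\wedge\RP^2$}\label{section3}

In this section, $X=\RP^2$ and $\tau$ is the switching map of $X\wedge X$. We begin with a property of the commutator of quaternions.

\begin{lem}\label{commutator}
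There is a map $c\colon X\wedge X\to S^3$ with the following properties:
\begin{enumerate}
\item $c\circ\tau=-c$ stably.
\item The composite $P^3(2)=S^1\wedge X\xrightarrow{\,i\wedge\id\,}X\wedge X\xrightarrow{\,c\,}S^3$ is the pinch map $q$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard $X$ as the space of real lines in the span of the quaternions $1,\qi,\qj$. The base point is the line through $1$, and the bottom cell $\RP^1$ consists of the lines in the span of $1,\qi$. Define
$$
c(x,y)=xyx^{-1}y^{-1}.
$$
This is a unit quaternion, it depends only on the lines through $x$ and $y$, and it equals $1$ if $x$ or $y$ is real. Exchanging $x$ and $y$ inverts it. Since inversion on $S^3$ has degree $-1$, property (1) holds.

By Hopf's theorem, $[P^3(2),S^3]\cong H^3(P^3(2);\Z)=\Z/2$, generated by $q$. So for (2) it suffices to show that $c\colon\RP^1\times\RP^2\to S^3$ has nonzero mod $2$ degree. We have
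$$
c(x,y)+1=(xy+yx)(yx)^{-1}.
$$
Two nonzero quaternions anticommute exactly when they are purely imaginary and orthogonal. So the only preimage of $-1$ is $(\qi,\qj)$. In the local coordinates $x=\qi+r$, $y=\qj+s+t\qi$, the linear part of $xy+yx$ is $2(-t+s\qi+r\qj)$. Hence $(\qi,\qj)$ is a regular point, and the mod $2$ degree is $1$.
\end{proof}

In the next statement and its proof, all maps are stable.

\begin{prop}\label{key}
Let $\bar\eta\colon P^4(2)\to S^2$ be any extension of $\eta\colon S^3\to S^2$. Let $A$ be a spectrum and let $h\colon A\to X\wedge X$ satisfy $\tau\circ h=h$. Then $2h$ factors as
$$
A\xrightarrow{\ y\ }P^4(2)\xrightarrow{\ \bar\eta\ }S^2\xrightarrow{\,i\wedge i\,}X\wedge X .
$$
\end{prop}
\begin{proof}
Form the fibre sequence of spectra
$$
E\xrightarrow{\ \sigma\ }X\wedge X\xrightarrow{\,1-\tau\,}X\wedge X .
$$
Since $h$ factors through $\sigma$, it is enough to treat $h=\sigma$. The cells of $E$ have dimension at most $4$. Also $H^2(X\wedge X;\Z)=0$, so $H^2(E;\Z)$ embeds in $H^3(X\wedge X;\Z)=\Z/2$. In particular, reduction mod $2$ is injective on $H^2(E;\Z)$.

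Let $g=(\eta q\wedge\id)\circ\sigma\colon E\to S^1\wedge X=P^3(2)$. By~(\ref{two}), we have $2\sigma=(i\wedge\id)\circ g$. Lemma~\ref{commutator} gives
$$
q\circ g=c\circ(i\wedge\id)\circ g=2c\circ\sigma=c\circ(1-\tau)\circ\sigma=0 .
$$
Hence $g=i\circ z$ for some $z\colon E\to S^2$, and $2\sigma=(i\wedge i)\circ z$.

It remains to factor $z$ through $\bar\eta$. In mod $2$ cohomology $g^*=0$, because $\eta^*=0$, and $i^*$ is onto. So $z$ is zero in mod $2$ cohomology, and therefore in integral cohomology. Thus $z$ lifts to the fibre $F$ of the fundamental class $S^2\to\Sigma^2H\Z$. The spectrum $F$ is $2$-connected, with $\pi_3(F)=\Z/2$ generated by $\eta$ and $\pi_4(F)=\Z/2$ generated by $\eta^2$. So $\bar\eta$ lifts to a map $P^4(2)\to F$ which is bijective on $\pi_k$ for $k\leq3$ and onto on $\pi_4$. As $\dim E\leq4$, every map $E\to F$ factors through it.
\end{proof}

\noindent(\textbf{Note.} Up to suspension, $E$ is the six-cell complex studied in~\cite[Section 3]{MW}, for even $n$. Here none of its attaching maps has to be determined.)

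\section{A lemma on the Whitehead square}\label{section4}

This section contains the only use of the congruence modulo $4$.

\begin{lem}\label{sphere}
Let $m\equiv3\pmod4$. Then $\eta\colon S^{2m}\to S^{2m-1}$ has an extension $\bar\eta\colon P^{2m+1}(2)\to S^{2m-1}$ such that $\omega_m\circ\bar\eta=0$.
\end{lem}
\begin{proof}
Let $T=\Sigma^{m-1}(\RP^{m+3}/\RP^{m-1})$, with bottom cell $S^{2m-1}$. We first recall why $\omega_m$ extends over $T$. The characteristic map $S^{m-1}\to SO(m)$ of the tangent bundle of $S^m$ factors through the double covering $\pi\colon S^{m-1}\to\RP^{m-1}$ \cite[\S23]{Steenrod}, and its image under the $J$-homomorphism is $\pm\omega_m$ \cite{JW}. The $J$-homomorphism is $m$-fold suspension followed by composition with a map $\Sigma^mSO(m)\to S^m$. So $\omega_m$ factors through $\Sigma^m\pi$. Since $\pi$ attaches the $m$-cell of $\RP^{m+3}$, the connecting map $T\to\Sigma^m\RP^{m-1}$ extends $\pm\Sigma^m\pi$. This gives the extension of $\omega_m$.

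It now suffices to find an extension $\bar\eta$ which becomes null in $T$. We may work stably, because $2m+1\leq2(2m-2)$. As $m$ is odd, the two lower cells of $T$ form $P^{2m}(2)$ and the quotient by them is $P^{2m+2}(2)$. So there is a cofibre sequence
$$
P^{2m+1}(2)\xrightarrow{\ \alpha\ }P^{2m}(2)\longrightarrow T .
$$
Since $m\equiv3\pmod4$, the generator $t$ of $H^1(\RP^{m+3};\Z/2)$ satisfies
$$
Sq^2(t^{m+1})=0\quad\text{and}\quad Sq^2(t^m)=t^{m+2}.
$$
The map $q\circ\alpha$ lies in $\{P^{2m+1}(2),S^{2m}\}=\{0,\eta q\}$, and its cofibre is $T/S^{2m-1}$. The first equation excludes $\eta q$. Hence $\alpha=i\circ\bar\eta$ for some $\bar\eta\colon P^{2m+1}(2)\to S^{2m-1}$, and this map is null in $T$. By the second equation, $\alpha$ is essential on $S^{2m}$. So $\bar\eta$ restricts to $\eta$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{section5}

We prove the theorem in the following form. Theorem~\ref{main} is obtained by taking $K=\sk_{4n-9}(\Omega^2P^n(2))$ and considering the class of the inclusion.

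\begin{thm}
Let $n\geq4$ be divisible by $4$, and let $K$ be a $CW$-complex of dimension at most $4n-9$. Then the group $[K,\Omega^2P^n(2)]\cong[\Sigma^2K,P^n(2)]$ is annihilated by $4$.
\end{thm}
\begin{proof}
We use the notation of section~\ref{section2}, with $B=\Sigma^2K$ and $m=n-1\equiv3\pmod4$. Let $f\colon B\to P$ have Hilton--Hopf invariant $h\colon B\to Z$. Since $Y=S^{m-2}\wedge\RP^2$, we can identify $Z$ with $\Sigma^{2m-3}(\RP^2\wedge\RP^2)$. Switching the two odd-dimensional spheres $S^{m-2}$ has degree $-1$, so $-\Sigma\tau_Y$ is stably $\Sigma^{2m-3}\tau$. By Lemma~\ref{symmetry}, the stable map $\Sigma^{3-2m}h$ satisfies the hypothesis of Proposition~\ref{key}.

Take $\bar\eta$ as in Lemma~\ref{sphere}. Proposition~\ref{key} gives a stable map $y\colon B\to P^{2m+1}(2)$ such that $2h=j\circ\bar\eta\circ y$ stably. Since $P^{2m+1}(2)$ is $(2m-1)$-connected and $\dim B\leq4m-3$, the class $y$ is represented by a map of spaces. By Proposition~\ref{reduction}, Lemma~\ref{stable} and Lemma~\ref{sphere},
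\[
4f=W\circ(2h)=W\circ j\circ\bar\eta\circ y=i\circ\omega_m\circ\bar\eta\circ y=0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arkowitz} M. Arkowitz, \textit{The generalized Whitehead product}, Pacific J. Math. \textbf{12} (1962), 7--23.

\bibitem{Barratt} M. G. Barratt, \textit{Spaces of finite characteristic}, Quart. J. Math. Oxford (2) \textbf{11} (1960), 124--136.

\bibitem{BS} J. M. Boardman and B. Steer, \textit{On Hopf invariants}, Comment. Math. Helv. \textbf{42} (1967), 180--221.

\bibitem{Cohen-Wu} F. R. Cohen and J. Wu, \textit{A remark on the homotopy groups of $\Sigma^n\RP^2$}, Contemp. Math. \textbf{181} (1995), 65--81.

\bibitem{GM} M. Golasi\'nski and J. Mukai, \textit{Gottlieb groups of spheres}, Topology \textbf{47} (2008), 399--430. Numbering refers to arXiv:math/0408256.

\bibitem{HWY} R. Huang, J. Wu and J. Yang, \textit{Counterexamples to the Barratt conjecture at the prime two}, arXiv:2612.20061.

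\bibitem{JW} I. M. James and J. H. C. Whitehead, \textit{The homotopy theory of sphere bundles over spheres (I)}, Proc. London Math. Soc. (3) \textbf{4} (1954), 196--218.

\bibitem{Mahowald} M. Mahowald, \textit{Some Whitehead products in $S^n$}, Topology \textbf{4} (1965), 17--26.

\bibitem{MW} R. Mikhailov and J. Wu, \textit{On the metastable homotopy of mod $2$ Moore spaces}, Algebr. Geom. Topol. \textbf{16} (2016), 1773--1797. Numbering and the description of the proof refer to arXiv:1506.00945.

\bibitem{Nervo} M. Nervo, \textit{Metastable homotopy theory via Tate coalgebras}, arXiv:2609.31274.

\bibitem{Steenrod} N. Steenrod, \textit{The Topology of Fibre Bundles}, Princeton University Press, 1951.

\bibitem{Whitehead} G. W. Whitehead, \textit{Elements of Homotopy Theory}, Graduate Texts in Mathematics \textbf{61}, Springer, 1978.

\end{thebibliography}

\end{document}
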